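# The converses of Michael's selection theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ranges for which Michael's selection theorems hold. A $T_1$-space satisfies the zero-dimensional selection theorem if and only if it is an open continuous image of a complete metric space. For Hausdorff spaces, the same condition characterizes the compact-valued theorem. A topological vector space satisfies the convex-valued theorem if and only if it is a Fréchet space. We also characterize the convex subsets of locally convex spaces that satisfy it. For countable domains, we answer two questions of Feng, Gruenhage and Shen.

## 1. Introduction

All spaces are nonempty and $T_1$. Paracompact spaces and topological vector spaces are Hausdorff, and scalars are real. A *Fréchet space* is a complete metrizable locally convex space. A space is *ultraparacompact* if every open cover is refined by a partition into open sets; equivalently, it is paracompact of covering dimension zero.

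Set-valued mappings $\varphi:Y\rightrightarrows X$ have nonempty values, and $\varphi[S]=\bigcup_{y\in S}\varphi(y)$. Such a mapping is *l.s.c.* if $\{y:\varphi(y)\cap U\ne\emptyset\}$ is open for every open $U\subset X$. It is *u.s.c.* if $\{y:\varphi(y)\subset U\}$ is open for every open $U$. Pointwise closures and convex hulls preserve lower semicontinuity [10, §2]. A *selection* of $\varphi$ is a map $f$ with $f(y)\in\varphi(y)$ for all $y$. A *set-valued selection* is a mapping $F$ with $F(y)\subset\varphi(y)$ for all $y$.

Michael proved the following for an l.s.c. mapping $\varphi:Y\rightrightarrows X$.

* **(M1)** [11] If $Y$ is ultraparacompact, $X$ is completely metrizable and the values are closed, then $\varphi$ has a continuous selection.
* **(M2)** [12] If $Y$ is paracompact, $X$ is completely metrizable and the values are closed, then $\varphi$ has a u.s.c. compact-valued selection and an l.s.c. compact-valued selection.
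* **(M3)** [10, 13] If $Y$ is paracompact, $X$ is a Fréchet space and the values are closed and convex, then $\varphi$ has a continuous selection. More generally, let $Y$ be paracompact, let $X$ be a completely metrizable subspace of a complete locally convex space $E$, and let the values be closed in $X$. Then some continuous $f:Y\to E$ satisfies $f(y)\in\overline{\operatorname{conv}}\,\varphi(y)$ for all $y$.
* **(M4)** [14] If $Y$ is countable and regular and $X$ is first countable, then $\varphi$ has a continuous selection.

Michael showed that the convex-valued theorem characterizes paracompactness of the domain [10]. We solve the corresponding problem for the range.

### Previous results

The main known converses assume that the range is already compact, metrizable or second countable.

* Mägerl [9] proved that compact Hausdorff spaces satisfying the conclusion of (M1) are metrizable. He proved the same for compact convex subsets of locally convex spaces and (M3).
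* Van Mill, Pelant and Pol [16] proved that, for metrizable ranges, the selection theorems characterize complete metrizability.
* De Brecht, Pauly and Schröder [1] proved that, for second countable $T_1$-spaces, a version of (M1) characterizes the quasi-Polish spaces.
* Following von Weizsäcker [19] and Filippov [6], Michael and Namioka [15] characterized the convex $G_\delta$-subsets of Banach spaces that satisfy the convex-valued theorem.

Nedev and Valov [17] also studied metrizability of such ranges. I have not been able to consult their note, and the paracompact case of Corollary 1.1 may overlap with it.

For countable domains, Feng, Gruenhage and Shen [5] extended (M4) to $W$-spaces and, for closed values, to generalized ordered spaces. They posed four questions. Chen-Mertens and Szeptycki [2] answered the last and gave consistent examples related to the third.

### Results

**Theorem A.** *For a $T_1$-space $X$ the following are equivalent.*

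(a) *Every l.s.c. closed-valued mapping from an ultraparacompact space to $X$ has a continuous selection.*

(b) *$X$ is an open continuous image of a completely metrizable space.*

*If $X$ is Hausdorff, they are also equivalent to each of the following.*

(c) *Every l.s.c. closed-valued mapping from a paracompact space to $X$ has a u.s.c. compact-valued selection.*

(d) *Every l.s.c. closed-valued mapping from an ultraparacompact space to $X$ has a u.s.c. set-valued selection.*

*If $X$ is first countable, it suffices in* (a), (c) *and* (d) *to consider completely metrizable ultraparacompact domains.*

Condition (b) cannot be replaced by complete metrizability: $\omega_1$ is an open continuous image of the topological sum of its compact initial segments. However, a paracompact space satisfying (b) is completely metrizable [12]. Also, (b) implies first countability, which for a topological group implies metrizability. This gives:

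**Corollary 1.1.** *A paracompact space, or a topological group, satisfies any one of* (a), (c), (d) *if and only if it is completely metrizable.*

Say that a convex subset $X$ of a topological vector space has the *convex selection property* if every l.s.c. mapping from a paracompact space to $X$, with convex values closed in $X$, has a continuous selection.

**Theorem B.** *A topological vector space has the convex selection property if and only if it is a Fréchet space.*

In particular, $\ell_p$ fails the property for $0<p<1$, and we will see that it fails on a compact metrizable domain. This answers a problem of Dobrowolski [18, Problem 3]. That special case needs only a combination of known ideas; the new ingredient in Theorem B is the proof of metrizability.

**Theorem C.** *A convex subset $X$ of a locally convex space has the convex selection property if and only if*

(i) *$X$ is an open continuous image of a completely metrizable space, and*

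(ii) *the closed convex hull in $X$ of every compact subset of $X$ is compact.*

Following [5], call $X$ *$Y$-selective* if every l.s.c. closed-valued mapping $Y\rightrightarrows X$ has a continuous selection, and *strongly $Y$-selective* if this holds for arbitrary values. Call $X$ *(strongly) $C$-selective* if it is (strongly) $Y$-selective for all countable regular $Y$.

**Theorem D.**

1. *Countable subspaces of $C$-selective spaces are first countable. Thus a countable space is $C$-selective if and only if it is first countable.*
2. *A space is $C$-selective if and only if it is $Y$-selective for every countable $Y$ with at most one non-isolated point.*
3. *A space is strongly $C$-selective if and only if it is $C$-selective and countably tight.*
4. *The statement "every $\mathbb Q$-selective space is $C$-selective" is independent of ZFC.*

By (3), every Fréchet–Urysohn $C$-selective space is strongly $C$-selective, which answers Question 7.1 of [5]. Part (4) settles Question 7.2. We do not settle Question 7.3.

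The main tool is a single test mapping, defined for an arbitrary space in Section 3. Any continuous selection of it yields a convergent winning strategy in a Choquet-type game, and so gives first countability and completeness at once.

## 2. Strategies

A *strategy* on $X$ is a rule that answers points with open sets as follows. Put $V_0=X$. Given $x_0\in V_0,\dots,x_n\in V_n$, the rule produces an open set $V_{n+1}=V(x_0,\dots,x_n)$ with
$$x_n\in V_{n+1}\subset V_n.$$
A *play* is an infinite sequence $(x_n)$ with $x_n\in V_n$ for all $n$. The strategy is *winning* if $\bigcap_nV_n\neq\emptyset$ in every play. It is *convergent* if, in every play, $\{V_n:n\in\omega\}$ is a local base at each point of $\bigcap_nV_n$.

Case (i) of the next lemma is a variant of a theorem of Dorais and Mummert [3]. Case (ii) uses the classical device of isolating the points outside a subspace (see [7]).

**Lemma 2.1.** *Suppose $X$ has a convergent strategy. Then $X$ is an open continuous image of a completely metrizable space if either*

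(i) *the strategy is winning, or*

(ii) *every continuous map into $X$ from a closed subset of an ultraparacompact space extends continuously to that space.*

*Proof.* The set $\Omega$ of plays is closed in the countable power of the discrete set $X$, so it is completely metrizable. For a finite initial segment $s$ of a play, let $\langle s\rangle$ be the cylinder of plays extending $s$. Put $V(\emptyset)=X$ and
$$M=\Big\{b\in\Omega:\bigcap_nV(b|n)\ne\emptyset\Big\}.$$
For $b\in M$, convergence and the $T_1$ axiom show that this intersection is a single point $\pi(b)$.

If $x\in V(s)$, then $s^\frown(x,x,\dots)$ belongs to $M$ and is mapped to $x$. Hence $\pi[\langle s\rangle\cap M]=V(s)$, so $\pi$ is open and onto. It is continuous because the sets $V(b|n)$ form a base at $\pi(b)$. In case (i), $M=\Omega$ and we are done.

In case (ii), let $\Omega'$ be $\Omega$ with the points outside $M$ made isolated. Given an open cover of $\Omega'$, take for each $b\in M$ the largest cylinder about $b$ contained in a member of the cover. These cylinders and the remaining singletons form an open partition. So $\Omega'$ is ultraparacompact. Since $M$ is closed in $\Omega'$, the map $\pi$ extends to a continuous $f:\Omega'\to X$.

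The sets
$$G_n=\{b\in\Omega: f[\langle b|m\rangle]\subset V(b|n)\text{ for some }m\ge n\}$$
are open in $\Omega$. They contain $M$, by continuity of $f$ at the points of $M$. If $b\in\bigcap_nG_n$, then $f(b)\in\bigcap_nV(b|n)$, so $b\in M$. Thus $M$ is a $G_\delta$-subset of $\Omega$ and is completely metrizable. ∎

## 3. The test mapping and Theorem A

Let $X$ have at least two points, and put $P=\{(x,z)\in X^2:x\ne z\}$. Let $Y(X)$ be the set of all nonempty sequences in $P$ of length at most $\omega$.

For a finite $t\in Y(X)$, let $x_t$ be the first coordinate of its last term. Let $Y_t$ be the set of all extensions of $t$, including $t$. For an open set $U\ni x_t$, put
$$N(t,U)=\{t\}\cup\bigcup\{Y_{t^\frown(x,z)}:x,z\in U,\ x\ne z\}.$$
Thus $N(t,X)=Y_t$. Take the sets $N(t,U)$ as a local base at $t$, and the sets $Y_{b|n}$, $n\ge1$, as a local base at an infinite sequence $b$. Each of these sets contains a basic neighbourhood of each of its points, so this defines a topology in which they are open.

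**Lemma 3.1.** *$Y(X)$ is ultraparacompact. If $X$ is first countable, $Y(X)$ is completely metrizable.*

*Proof.* For the $T_1$ axiom, the only nontrivial task is to find a neighbourhood of $t$ missing a given member of $Y_{t^\frown(x,z)}$. One of $x,z$ differs from $x_t$, and we take $N(t,U)$ with $U$ omitting that point.

Given an open cover, choose for each finite $t$ a set $N_t=N(t,U_t)$ contained in a member of the cover, with $U_t=X$ whenever possible. These sets cover $Y(X)$, since for infinite $b$ we have $N_{b|n}=Y_{b|n}$ for large $n$.

If $s$ and $t$ are incomparable, then $N_s\cap N_t=\emptyset$. If $s$ is a proper initial segment of $t$, then $Y_t$ is either contained in $N_s$ or disjoint from it. Finally, $N_t\subset N_s$ only if $s$ is one of the finitely many initial segments of $t$. Hence the maximal sets $N_t$ form an open partition refining the cover.

Now suppose each $x\in X$ has a local base $X=U_0(x)\supset U_1(x)\supset\cdots$. Start with the partition into the sets $Y_t$ with $t$ of length one. At each step, split every piece $N(t,U_k(x_t))$ into $N(t,U_{k+1}(x_t))$ and the sets $Y_{t'}=N(t',U_0(x_{t'}))$, with $t'$ an immediate successor of $t$, that make up the difference.

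Along a branch of the resulting tree of pieces, either $t$ is eventually constant and $k\to\infty$, or the sequences $t$ increase to an infinite sequence. In both cases the pieces form a local base at a point. So $Y(X)$ is homeomorphic to the space of branches, a closed subset of a countable product of discrete spaces. ∎

Define $\psi:Y(X)\rightrightarrows X$ by
$$\psi\big((x_i,z_i)_{i\le n}\big)=\{z_0,\dots,z_{n-1},x_n\},\qquad \psi\big((x_i,z_i)_{i<\omega}\big)=\{z_i:i<\omega\}.$$

**Lemma 3.2.** *$\psi$ is l.s.c.*

*Proof.* Suppose $\psi(y)$ meets an open set $U$. If $z_i\in U$ for some $i$ such that $y$ has at least $i+2$ terms, then $z_i\in\psi(y')$ for all $y'\in Y_{y|(i+2)}$.

Otherwise $y=t$ is finite and $x_t\in U$. Every $y'\in N(t,U)\setminus\{t\}$ extends some $t^\frown(x,z)$ with $x,z\in U$. Then $\psi(y')$ contains $x$ if $y'=t^\frown(x,z)$, and contains $z$ otherwise. ∎

**Proposition 3.3.** *Let $F$ be a u.s.c. set-valued selection of $y\mapsto\overline{\psi(y)}$. If $F$ is single-valued or $X$ is Hausdorff, then $X$ has a convergent winning strategy.*

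*Proof.* If an isolated point $x_n$ is ever played, we answer $\{x_n\}$ from then on. Such a play satisfies both requirements. So we only consider non-isolated points $x_n$.

Together with $V_{n+1}$ we choose an auxiliary point $z_n$, depending only on $x_0,\dots,x_n$. For a nonempty set $a$ of indices, let $y_a\in Y(X)$ be the sequence $(x_i,z_i)_{i\in a}$, listed in increasing order of $i$. We arrange that

$(1_n)$ $\quad z_n\in V_n\setminus\{x_n\}$ and $x_n\in V_{n+1}\subset V_n\setminus\{z_n\}$;

$(2_n)$ $\quad F[N(y_a,V_{n+1})]\subset V_n\setminus\{z_n\}$ whenever $\max a=n$.

These conditions, up to stage $n$, imply

$(3_n)$ $\quad F(y_a{}^\frown(x,z))=\{x\}$ whenever $\max a=n$ and $x,z\in V_{n+1}$ are distinct.

Indeed, this value of $F$ is a nonempty subset of the finite closed set $\{z_i:i\in a\}\cup\{x\}$. By $(2_n)$ it also lies in $V_n\setminus\{z_n\}$, which contains none of $z_0,\dots,z_n$.

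At stage $n$, given a non-isolated $x_n\in V_n$, choose any $z_n\in V_n\setminus\{x_n\}$. Then $F(y_a)=\{x_n\}$ whenever $\max a=n$. For $a=\{n\}$, this holds because $\psi(y_a)=\{x_n\}$. Otherwise it follows from $(3_k)$ with $k=\max(a\setminus\{n\})$, since $x_n,z_n\in V_n\subset V_{k+1}$. There are finitely many such $a$, so upper semicontinuity gives an open set $V_{n+1}$ satisfying $(1_n)$ and $(2_n)$. This defines the strategy.

Consider a play, and put $K=\bigcap_nV_n$. Let $a\subset\omega$ be infinite, and write $t_n=y_{a\cap[0,n]}$ for $n\in a$. Then $y_a\in N(t_n,V_{n+1})$, so $F(y_a)\subset V_n$ by $(2_n)$. Hence
$$\emptyset\ne F(y_a)\subset K,$$
and the strategy is winning.

Since $V_{n+1}$ has at least two points, $(3_n)$ gives $V_{n+1}\subset F[Y_{t_n}]$ for $n\in a$. The sets $Y_{t_n}$ form a base at $y_a$. By upper semicontinuity, every open set containing $F(y_a)$ therefore contains some $V_n$. As $X$ is $T_1$, it follows that $F(y_a)=K$.

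To prove convergence, it remains to show that $K$ is a singleton. This is immediate if $F$ is single-valued. In general,
$$K=F(y_a)\subset\overline{\{z_i:i\in a\}}\qquad\text{for every infinite }a\subset\omega.$$
So the sequence $(z_i)$ converges to every point of $K$. If $X$ is Hausdorff, $K$ is a singleton. ∎

**Proof of Theorem A.** Suppose $\pi:M\to X$ is an open continuous surjection with $M$ completely metrizable. If $\varphi:Y\rightrightarrows X$ is l.s.c. and closed-valued, so is $y\mapsto\pi^{-1}[\varphi(y)]$, since this set meets an open set $O$ exactly when $\varphi(y)$ meets $\pi[O]$. Applying (M1) or (M2) and composing with $\pi$ gives (a) and (c). Clearly (c) implies (d).

For the converses, we may assume $X$ has at least two points. By Lemmas 3.1 and 3.2, condition (a) provides a mapping $F$ as in Proposition 3.3. So does (d), when $X$ is Hausdorff. Lemma 2.1(i) now gives (b). Only the domain $Y(X)$ was used, so the last assertion follows from Lemma 3.1. ∎

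## 4. Choice functions and first countability

Let $\mathcal A$ be a family of nonempty closed subsets of $X$, and let $p\in X$. Call a choice function $g$ on $\mathcal A$ *continuous at $p$* if for every neighbourhood $U$ of $p$ there is a neighbourhood $V$ of $p$ such that
$$A\in\mathcal A,\ A\cap V\ne\emptyset\ \Longrightarrow\ g(A)\in U.$$

Let $Y(\mathcal A,p)=\{A\in\mathcal A:p\notin A\}\cup\{\infty\}$. The points other than $\infty$ are isolated. The basic neighbourhoods of $\infty$ are the sets $\{\infty\}\cup\{A:A\cap V\ne\emptyset\}$, with $V$ a neighbourhood of $p$. This is a $T_1$-space with at most one non-isolated point, so it is ultraparacompact.

The mapping $A\mapsto A$, $\infty\mapsto\{p\}$ is l.s.c. A continuous selection of it gives a choice function on $\mathcal A$ continuous at $p$, if we put $g(A)=p$ whenever $p\in A$.

**Lemma 4.1.** *Let $p$ be a point of a space $Z$, and let $\preceq$ be a relation on $Z$, not necessarily transitive, such that:*

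* *for all $x,y\in Z$, either $x\preceq y$ or $y\preceq x$;*
* *for every neighbourhood $U$ of $p$ there is a neighbourhood $V$ of $p$ such that $x\in V$ and $y\preceq x$ imply $y\in U$.*

*If $p\in\overline S$ for a countable set $S\subset Z\setminus\{p\}$, then $Z$ is first countable at $p$.*

*Proof.* For $x\ne p$, put $W_x=\{y:y\preceq x\}$. Take $V$ corresponding to $U=Z\setminus\{x\}$. For $y\in V$ we cannot have $x\preceq y$, so $y\preceq x$. Thus $V\subset W_x$, and $p$ is interior to $W_x$.

Given any neighbourhood $U$ of $p$, take the corresponding $V$ and a point $x\in S\cap V$. Then $W_x\subset U$. So the interiors of the sets $W_x$, $x\in S$, form a base at $p$. ∎

## 5. The convex-valued theorem

In 5.1–5.3, $X$ is a convex subset of an arbitrary topological vector space $E$, and $X$ has the convex selection property.

**Lemma 5.1.** *$X$ is first countable.*

*Proof.* Fix $p\in X$. By Section 4, the family of all segments $[x,y]\subset X$ has a choice function $g$ continuous at $p$. Write $y\preceq x$ if
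$$g([x,y])=x+\lambda(y-x)\quad\text{for some }\lambda\in[\tfrac12,1].$$
Any two points are comparable. If $y\preceq x$, then
$$y-p=(1-\lambda^{-1})(x-p)+\lambda^{-1}\big(g([x,y])-p\big).$$

Let $W$ be a balanced neighbourhood of $0$. For $x$ in a sufficiently small neighbourhood of $p$, both $x-p$ and $g([x,y])-p$ lie in $W$, whatever $y$ is. Then $y\preceq x$ implies $y-p\in W+W+W$. So $\preceq$ satisfies the conditions of Lemma 4.1. Unless $X=\{p\}$, a sequence in $X\setminus\{p\}$ converges to $p$ along a segment, and the lemma applies. ∎

A selection of the convex hull of $\psi$ need not satisfy the exact equalities $(3_n)$. We replace them by control of barycentric coordinates.

**Proposition 5.2.** *$X$ is an open continuous image of a completely metrizable space.*

*Proof.* Let $h$ be a continuous map into $X$ from a closed subset of an ultraparacompact space. The mapping equal to $\{h(y)\}$ on that subset and to $X$ elsewhere is l.s.c., so $h$ extends. By Lemma 2.1(ii), it suffices to find a convergent strategy.

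If the affine hull of $X$ is finite-dimensional, then $X$ is metrizable, and we take $V_{n+1}$ of diameter less than $2^{-n}$. So assume it is infinite-dimensional. Every nonempty open subset of $X$ has the same affine hull as $X$, and hence lies in no finite-dimensional affine subspace.

Translate so that $0\in X$. By Lemma 5.1, fix a decreasing local base $(B_n)$ at $0$ in $X$. Let $f:Y(X)\to X$ be a continuous selection of $y\mapsto\operatorname{cl}_X\operatorname{conv}\psi(y)$. For finite $t$ the set $\operatorname{conv}\psi(t)$ is compact, so it contains $f(t)$.

*The strategy.* We again choose auxiliary points $z_n$. Write $t_n=(x_i,z_i)_{i\le n}$, with $t_{-1}$ empty. We maintain the following condition, which is trivial for $n=0$.

$(H_n)$ The points $z_0,\dots,z_{n-1}$ are affinely independent, and $V_n$ misses their affine hull. For all distinct $x,z\in V_n$, the point $f(t_{n-1}{}^\frown(x,z))$ is a convex combination of $z_0,\dots,z_{n-1},x$ in which $x$ has weight greater than $\frac12$.

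Given $x_n\in V_n$, choose $z_n\in V_n$ outside the affine hull of $z_0,\dots,z_{n-1},x_n$. Let $\Delta_n$ be the simplex of probability vectors $c=(c_0,\dots,c_n,c_*)$, and put
$$L_n(c,x)=\sum_{i\le n}c_iz_i+c_*x.$$
The points $z_0,\dots,z_n,x_n$ are affinely independent. So $f(t_n)=L_n(d,x_n)$ for a unique $d\in\Delta_n$, and $d_*>\frac12$ by $(H_n)$.

Choose an open neighbourhood $\Gamma_n$ of $d$ in $\Delta_n$ so small that, for all $c,c'\in\Gamma_n$,
$$c_*>\tfrac12,\qquad |c_*-c'_*|<2^{-n},\qquad \sum_{i\le n}(c_i-c_i')z_i\in B_n-B_n.\tag{4}$$
To obtain the last condition, separate positive and negative coefficients. Since $X$ is convex and contains $0$, we have $\sum_{i\le n}\varepsilon_iz_i\in B_n$ for all sufficiently small $\varepsilon_i\ge0$.

The compact set $L_n[(\Delta_n\setminus\Gamma_n)\times\{x_n\}]$ misses $f(t_n)$. Take disjoint open sets $H$ and $G$ containing this set and $f(t_n)$, respectively. Now choose an open neighbourhood $V_{n+1}\subset V_n$ of $x_n$ that misses the closed set $\operatorname{aff}\{z_0,\dots,z_n\}$ and satisfies
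$$L_n[(\Delta_n\setminus\Gamma_n)\times V_{n+1}]\subset H,\qquad f[N(t_n,V_{n+1})]\subset G.$$
This is possible by the tube lemma and the continuity of $f$.

For distinct $x,z\in V_{n+1}$, the point $f(t_n{}^\frown(x,z))$ lies in $G$ and in $\operatorname{conv}\{z_0,\dots,z_n,x\}$. Therefore
$$f(t_n{}^\frown(x,z))=L_n(c,x)\quad\text{for some }c\in\Gamma_n.\tag{5}$$
In particular, $(H_{n+1})$ holds.

*Convergence.* Consider a play and a point $q\in\bigcap_nV_n$. It suffices to show that every sequence $(u_n)$ with $u_n\in V_{n+1}$ converges to $q$.

Apply (5) with $x=u_n$ and with $x=q$. We obtain points
$$w_n=L_n(c,u_n),\qquad w_n'=L_n(c',q)$$
of $f[Y_{t_n}]$, where $c,c'\in\Gamma_n$ depend on $n$. By continuity of $f$ at $b=(x_i,z_i)_{i<\omega}$, both $w_n$ and $w'_n$ tend to $f(b)$. Now
$$c_*(u_n-q)=(w_n-w_n')-(c_*-c'_*)q-\sum_{i\le n}(c_i-c'_i)z_i.$$
By (4), the right side tends to $0$ and $\frac12<c_*\le1$. Hence $u_n\to q$. ∎

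The next argument is due to von Weizsäcker [19] and Filippov [6]; see also [15] and [18, §2].

**Lemma 5.3.** *If $K\subset X$ is compact, then $\operatorname{cl}_X\operatorname{conv}K$ is compact.*

*Proof.* Let $\operatorname{Prob}(K)$ be the weak\* compact space of Radon probability measures on $K$. The mapping $\mu\mapsto\operatorname{supp}\mu$ is l.s.c., because $\{\mu:\mu(U)>0\}$ is open for every open $U\subset K$. Let $f$ be a continuous selection of $\mu\mapsto\operatorname{cl}_X\operatorname{conv}\operatorname{supp}\mu$.

If $A\subset K$ is finite and affinely independent, identify $\operatorname{Prob}(A)$ with the simplex $\operatorname{conv}A$. Then $f$ maps each face of this simplex into itself. By a standard consequence of Brouwer's theorem, $f$ maps the simplex onto itself.

By Carathéodory's theorem, these simplices cover $\operatorname{conv}K$. So the compact set $f[\operatorname{Prob}(K)]\subset X$ contains $\operatorname{conv}K$. ∎

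**Proof of Theorem B.** Sufficiency is (M3). Suppose $E$ has the convex selection property. By Lemma 5.1 it is first countable, hence metrizable. Fix a decreasing local base $(B_n)_{n\ge1}$ at $0$.

Local convexity follows from Lemma 5.3 by an argument of Mazur and Orlicz [8]. Suppose a neighbourhood $U$ of $0$ contains no convex neighbourhood of $0$. Then $\operatorname{conv}(n^{-1}B_n)\not\subset U$, so there is a finite set $F_n\subset B_n$ with $\operatorname{conv}F_n\not\subset nU$. The set $K=\{0\}\cup\bigcup_nF_n$ is compact, but its convex hull is unbounded. This contradicts Lemma 5.3.

For completeness, take a Cauchy sequence and pass to a subsequence $(y_n)$ such that $v_n=2^n(y_n-y_{n-1})\to0$. The points
$$y_n-y_0=\sum_{i=1}^n2^{-i}v_i$$
lie in the convex hull of the compact set $\{0\}\cup\{v_i:i\ge1\}$. By Lemma 5.3, the Cauchy sequence has a cluster point, so it converges. ∎

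The domain $\operatorname{Prob}(K)$ used for local convexity is compact and metrizable. Thus the convex-valued theorem fails on such a domain in every metrizable topological vector space that is not locally convex, including $\ell_p$ for $0<p<1$.

**Proof of Theorem C.** Necessity follows from Proposition 5.2 and Lemma 5.3.

Conversely, assume (ii), and let $\pi:M\to X$ be as in (i). Let $Y$ be paracompact, and let $\varphi:Y\rightrightarrows X$ be l.s.c. with convex values closed in $X$. By (M2), the mapping $y\mapsto\pi^{-1}[\varphi(y)]$ has an l.s.c. compact-valued selection $\theta$.

Embed $M$ in a Banach space $B$, and let $\widehat E$ be the completion of the locally convex space containing $X$. Identify $M$ with the graph of $\pi$ in $B\times\widehat E$. Apply the general form of (M3) to $\theta$ and project to $\widehat E$. This gives a continuous $f:Y\to\widehat E$ with
$$f(y)\in\operatorname{cl}_{\widehat E}\operatorname{conv}\pi[\theta(y)].$$
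By (ii), the set $\operatorname{cl}_X\operatorname{conv}\pi[\theta(y)]$ is compact, hence closed in $\widehat E$. So it contains $f(y)$. It is contained in $\varphi(y)$, and therefore $f$ is a selection of $\varphi$. ∎

## 6. Countable domains

**Proof of Theorem D(1)–(3).** Suppose $X$ is $Y$-selective for every countable $Y$ with at most one non-isolated point. This holds, in particular, if $X$ is $C$-selective. By Section 4, for every $p\in X$, every countable family of nonempty closed sets has a choice function continuous at $p$.

Let $Z\subset X$ be countable, and let $p$ be non-isolated in $Z$. Take such a choice function $g$ on the subsets of $Z$ with one or two elements. Put $y\preceq x$ if $g(\{x,y\})=y$. Lemma 4.1 shows that $Z$ is first countable at $p$. This proves (1).

Now let $Y$ be countable and regular, and let $\varphi:Y\rightrightarrows X$ be l.s.c. Assume that $\varphi$ is closed-valued or that $X$ is countably tight. For each $p\in X$, let $g_p$ be a choice function on $\{\overline{\varphi(y)}:y\in Y\}$ continuous at $p$. Under either assumption, there are countable sets $D(p,y)\subset\varphi(y)$ with
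$$g_p\big(\overline{\varphi(y)}\big)\in\overline{D(p,y)}.$$
Closing off in $\omega$ steps, choose a nonempty countable $D\subset X$ containing $D(p,y)$ for all $p\in D$ and $y\in Y$.

The mapping $\varphi_D(y)=\varphi(y)\cap D$ has nonempty values. To see that it is l.s.c., let $p\in\varphi_D(y)\cap U$ with $U$ open. Take an open $V\ni p$ witnessing continuity of $g_p$ for $U$. For all $y'$ near $y$, the set $\varphi(y')$ meets $V$. Hence $g_p(\overline{\varphi(y')})\in U$, and $U$ meets $D(p,y')\subset\varphi_D(y')$.

Since $D$ is first countable, (M4) gives a continuous selection of $\varphi_D$, and so of $\varphi$. This proves (2) and the "if" part of (3). Conversely, strongly $C$-selective spaces are Fréchet–Urysohn [5, Corollary 2.7], hence countably tight. ∎

Recall that a space is $\alpha_1$ if, for any countably many sequences converging to a point, a single sequence converging to that point contains all but finitely many elements of each. Dow and Steprāns [4] proved it consistent that every countable regular Fréchet–Urysohn $\alpha_1$-space is first countable. Theorem D(4) therefore follows from the next two propositions.

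**Proposition 6.1.** *If every countable regular Fréchet–Urysohn $\alpha_1$-space is first countable, then every $\mathbb Q$-selective space $X$ is $C$-selective.*

*Proof.* We use three facts from [5, Corollary 5.2, Propositions 3.2 and 2.6]:

* $X$ is $Y$-selective for every countable metrizable $Y$.
* $X$ is $\alpha_1$.
* Every point in the closure of a countable union of closed subsets of $X$ is the limit of a sequence from that union.

Let $\mathcal A$ be a countable family of nonempty closed sets, and let $p\in X$. We show that $Y(\mathcal A,p)$ is Fréchet–Urysohn and $\alpha_1$.

Suppose $\infty$ is in the closure of $\mathcal B\subset Y(\mathcal A,p)\setminus\{\infty\}$. Then $p\in\overline{\bigcup\mathcal B}$, so there are $x_n\in A_n\in\mathcal B$ with $x_n\to p$. Hence $A_n\to\infty$.

Next suppose that, for each $k$, a sequence $(A^k_n)_n$ in $Y(\mathcal A,p)\setminus\{\infty\}$ converges to $\infty$. By $(\omega+1)$-selectivity, choose $x^k_n\in A^k_n$ with $x_n^k\to p$ as $n\to\infty$. These points differ from $p$, so each sequence takes each value only finitely often. By $\alpha_1$, there are a sequence $s_j\to p$ and integers $m_k$ such that
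$$x_n^k\in\{s_j:j\ge k\}\qquad\text{for }n\ge m_k.$$
Every neighbourhood of $p$ then meets $A_n^k$ for all but finitely many pairs $(k,n)$ with $n\ge m_k$. So these sets $A_n^k$ form a sequence converging to $\infty$.

By hypothesis, $Y(\mathcal A,p)$ is first countable. Being countable and regular, it is metrizable. So $\mathcal A$ has a choice function continuous at $p$. The existence of these choice functions is all that the preceding proof used to obtain $C$-selectivity. ∎

**Proposition 6.2 (CH).** *There is a countable regular space that is strongly $\mathbb Q$-selective but not $C$-selective.*

*Proof.* We build a gap in $\mathcal P(\omega)$; compare [2, §4]. Identify $k\in\omega$ with $\{0,\dots,k-1\}$, and write $\subset^*$ for inclusion modulo finite sets. Enumerate all sequences of countable families of subsets of $\omega$ as $(\mathcal S^\alpha_n)_{n\in\omega}$, $\alpha<\omega_1$.

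We construct disjoint sets $A_\alpha,B_\alpha\subset\omega$ with co-infinite union, so that both sequences are $\subset^*$-increasing.

At stage $\alpha$, choose a partition $\omega=A\cup B\cup R$ with $R$ infinite, such that $A_\beta\subset^*A$ and $B_\beta\subset^*B$ for all $\beta<\alpha$. To do this, take for $R$ an infinite pseudo-intersection of the sets $\omega\setminus(A_\beta\cup B_\beta)$. Then separate the two countable families $\{A_\beta\}$ and $\{B_\beta\}$, which is possible because every $A_\beta\cap B_{\beta'}$ is finite. Split $R$ into infinite sets $R^0,R^1,R^2$.

*Case 1:* for every $k$ there is $n$ such that every member of $\mathcal S_n^\alpha$ meets $(B\cup R^2)\setminus k$. Put $A_\alpha=A\cup R^0$ and $B_\alpha=B\cup R^2$.

*Case 2:* otherwise. Put $A_\alpha=A\cup R^0\cup R^1$ and $B_\alpha=B$. Then there is $k$ such that every $\mathcal S^\alpha_n$ has a member contained in $A_\alpha\cup k$.

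Let $X=\omega\cup\{p\}$, with the points of $\omega$ isolated and the sets $X\setminus(A_\alpha\cup k)$ as a base at $p$. Since $A_\alpha\setminus A_\beta$ is infinite whenever $\beta<\alpha$, the space $X$ is not first countable. By Theorem D(1), it is not $C$-selective.

Let $\varphi:\mathbb Q\rightrightarrows X$ be l.s.c. For each $y$ with $p\in\varphi(y)$, fix a local base $(O_n)$ at $y$, and choose $\alpha(y)$ such that
$$\mathcal S_n^{\alpha(y)}=\{\varphi(y'):y'\in O_n,\ p\notin\varphi(y')\}\qquad\text{for all }n.$$
Lower semicontinuity at $y$ rules out Case 2 at stage $\alpha(y)$.

Take $\gamma<\omega_1$ above all $\alpha(y)$. Let $X'$ be the set $X$ with the points of $\omega$ isolated and the sets $\{p\}\cup(B_\gamma\setminus k)$ as a base at $p$. This topology is first countable. It is finer than that of $X$, because $B_\gamma$ meets every $A_\alpha$ in a finite set.

Case 1 and the inclusions $B_{\alpha(y)}\subset^*B_\gamma$ show that $\varphi$ is l.s.c. into $X'$. By (M4), it has a selection continuous into $X'$, and hence into $X$. ∎
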